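\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mink}{\mathcal M}
\newcommand{\loc}{\mathcal J}
\newcommand{\ds}{\delta^s}
\newcommand{\du}{\delta^u}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minkowski content of hyperbolic sets]{Minkowski content and local Minkowski content for hyperbolic sets on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

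\begin{abstract}
We study Minkowski measurability of horseshoes and hyperbolic attractors of smooth surface diffeomorphisms. These sets are in general neither conformal nor affine. We show that their local average Minkowski content always exists. Unless the stable and the unstable multipliers are both lattice, the local Minkowski content exists if and only if the multipliers are nonlattice in each direction in which the set is a Cantor set, and we then give a formula for it. A horseshoe has a local Minkowski content for every Riemannian metric if and only if both directions are nonlattice. As an application, H\'enon horseshoes are Minkowski measurable for all but countably many parameters on each line of constant Jacobian.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The dimension of a fractal gives the exponent at which the volume of its $\e$-neighbourhood decays. The Minkowski content is the constant in front of this power, and Mandelbrot \cite{Man} suggested it as a way to quantify lacunarity. The constant need not exist, because the normalised volume may keep oscillating as $\e\to0$. Oscillations of this kind were noticed early in numerical estimates of the dimensions of strange attractors \cite{BP,SFS}.

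For conformal constructions the question is governed by the arithmetic of the contraction ratios. Nonlattice self-similar sets with the open set condition are Minkowski measurable \cite{Fal,Gat} and have a local Minkowski content \cite{Win}. Lapidus \cite{Lap} conjectured that lattice sets of noninteger dimension are not Minkowski measurable. This is known on the line \cite{KW} and for special classes in higher dimensions \cite{KPW,FL}. Freiberg and Kombrink \cite{FK} determined how the content of a self-similar set changes under a conformal map. Self-conformal sets are treated in \cite{KK1,KK2} on the line and in \cite{Boh,Kom} in higher dimensions. All of these results use that the maps scale every direction by the same factor.

The invariant sets of a surface diffeomorphism do not have this property. They carry two independent families of scaling ratios, along two directions which meet at a varying angle. Their dimension has long been known \cite{MM,PV}, but we know of no result on their Minkowski content. Here we prove a lattice/nonlattice dichotomy for them, in the following setting.

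\begin{setting}\label{setting}
Let $M$ be a smooth Riemannian surface with area measure $\vol$, and let $f$ be a $\mathcal C^\infty$ diffeomorphism of $M$. Let $\Lambda$ be an infinite, nowhere dense, compact, locally maximal and topologically mixing hyperbolic set of $f$, with one-dimensional bundles $E^s$ and $E^u$. Put
\[
\xi^s:=-\ln\|Df|_{E^s}\|,\qquad \xi^u:=\ln\|Df|_{E^u}\|,
\]
and define $\ds,\du\in(0,1]$ by $P(-\ds\xi^s)=P(-\du\xi^u)=0$, where $P$ is the topological pressure. The Minkowski dimension of $\Lambda$ is $\delta:=\ds+\du<2$. We call a direction \emph{fractal} if its dimension is less than one. Replacing $f$ by $f^{-1}$ if necessary, we assume that $\ds<1$. Then $\Lambda$ is a \emph{horseshoe} if $\du<1$ and an \emph{attractor} if $\du=1$.

We use the standard description of $\Lambda$ by a Markov partition $R_1,\dots,R_N$ with a primitive transition matrix; see \cite[Chapter 4 and Appendix 1]{PT} and \cite{BL,PRF}.
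\begin{enumerate}
\item[(S1)] $R_i=g_i(A_i\times B_i)$, where $A_i,B_i\subset\R$ are compact and $g_i$ is a $\mathcal C^{1+\alpha}$ embedding of a neighbourhood of $\conv A_i\times\conv B_i$. Horizontal and vertical segments through points of $A_i\times B_i$ are mapped into local stable and unstable manifolds, respectively.
\item[(S2)] For each transition $j\to i$ there are $\mathcal C^{1+\alpha}$ contractions $\phi_{ij}\colon\conv A_j\to\conv A_i$ and $\psi_{ji}\colon\conv B_i\to\conv B_j$ with nonvanishing derivative such that $A_i=\bigcup_j\phi_{ij}A_j$, $B_j=\bigcup_i\psi_{ji}B_i$ and
\[
f\bigl(g_j(a,\psi_{ji}b)\bigr)=g_i(\phi_{ij}a,b)\qquad(a\in A_j,\ b\in B_i).
\]
\item[(S3)] For each $i$ the intervals $\phi_{ij}(\conv A_j)$ are disjoint. For a horseshoe the same holds for the $\psi_{ji}$, and the $R_i$ are disjoint. For an attractor the $B_i$ are intervals, and the $R_i$ meet only in their stable boundaries $g_i(A_i\times\partial B_i)$.
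\end{enumerate}
The images of the $A_j$ and $B_j$ under compositions of these maps are called \emph{cylinders}. If $I\subset A_i$ and $J\subset B_i$ are cylinders, we call $g_i(I\times J)$ a \emph{subrectangle}.
\end{setting}

\begin{definition}[(Local, average) Minkowski content]
Let $Y$ be a compact set of Minkowski dimension $D$ in a $d$-dimensional space, and let $Y_\e$ be its closed $\e$-neighbourhood. If the limit $\Mink(Y):=\lim_{\e\to0}\e^{D-d}\vol(Y_\e)$ exists, it is the \emph{Minkowski content} of $Y$, and $Y$ is \emph{Minkowski measurable}. The \emph{local Minkowski content} $\Mink(Y,\cdot)$ is the weak limit of the measures $\e^{D-d}\vol(Y_\e\cap\cdot)$. The \emph{average} versions $\widetilde\Mink(Y)$ and $\widetilde\Mink(Y,\cdot)$ are the corresponding Ces\`aro limits in the variable $t=-\ln\e$.
\end{definition}

\begin{definition}[(Non)lattice direction]
The stable direction is \emph{lattice} if there is an $\mathfrak a>0$ such that $\sum_{k<q}\xi^s(f^kp)\in\mathfrak a\Z$ whenever $f^qp=p\in\Lambda$. Otherwise it is \emph{nonlattice}. The same terms are applied to the unstable direction, with $\xi^u$ in place of $\xi^s$.
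\end{definition}

The sums above are logarithms of multipliers of periodic points, so this definition does not involve the metric.

\begin{theorem}[Existence]\label{thm:exist}
In Setting \ref{setting} the following hold.
\begin{enumerate}
\item The local average Minkowski content of $\Lambda$ exists. It lies between two positive multiples of the Hausdorff measure $\mathcal H^\delta|_\Lambda$.
\item If no fractal direction is lattice, then the local Minkowski content of $\Lambda$ exists. In particular, $\Lambda$ is Minkowski measurable. For Borel sets $E\subset A_i\times B_i$ we have
\[
\Mink(\Lambda,g_iE)=\int_E\kappa_i(\vartheta)\,|\partial_1g_i|^{\ds}\,|\partial_2g_i|^{\du}\,
\mathrm d\bigl(\Mink(A_i,\cdot)\otimes\Mink(B_i,\cdot)\bigr).
\]
Here $\vartheta$ is the angle between $\partial_1g_i$ and $\partial_2g_i$, and $\kappa_i$ is a positive continuous function on $(0,\pi)$ which does not depend on the metric. For attractors $\kappa_i(\vartheta)=(\sin\vartheta)^{\ds}$, and in all cases
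\[
\kappa_i(\pi/2)=\frac{\Gamma\bigl((3-\ds)/2\bigr)\,\Gamma\bigl((3-\du)/2\bigr)}{\Gamma\bigl((4-\delta)/2\bigr)}.
\]
\end{enumerate}
\end{theorem}

This formula is the non-conformal counterpart of the one in \cite{FK}. The harder part of the dichotomy is the converse.

\begin{theorem}[Nonexistence]\label{thm:nonexist}
In Setting \ref{setting} let the stable direction be lattice, and let $z\in\Lambda$. Suppose that
\begin{enumerate}
\item[(a)] the unstable direction is nonlattice, or
\item[(b)] $\Lambda$ is a horseshoe and $E^s_z\perp E^u_z$.
\end{enumerate}
Then no sufficiently small subrectangle containing $z$ is Minkowski measurable, and the local Minkowski content of $\Lambda$ does not exist.
\end{theorem}

For horseshoes we may apply Theorem \ref{thm:nonexist} to $f^{-1}$ as well, and we may choose a metric for which the bundles are orthogonal at a given point. The two theorems therefore give the following.

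\begin{corollary}[Dichotomy]\label{cor:dich}
In Setting \ref{setting} the following hold.
\begin{enumerate}
\item Suppose that the two directions are not both lattice. Then the local Minkowski content of $\Lambda$ exists if and only if no fractal direction is lattice.
\item A horseshoe has a local Minkowski content for every Riemannian metric on $M$ if and only if both directions are nonlattice.
\end{enumerate}
\end{corollary}

The dichotomy is stated for the local content because, already on the line, oscillations in different parts of a lattice set can cancel; see \cite{KK1,FK}.

\begin{example}
Take an affine horseshoe with two strips, contraction factor $1/3$ on both, and expansion factors $3$ and $4$. The stable direction is lattice and the unstable one is not. By Corollary \ref{cor:dich} the local Minkowski content does not exist for any metric. Thus mixing of scales in one direction does not remove the oscillation coming from the other.
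\end{example}

Two effects could smooth the oscillation in Theorem \ref{thm:nonexist}. First, the lattice condition constrains derivatives only on $\Lambda$, whereas gap lengths depend on derivatives inside the gaps. Even modulo $\mathfrak a$, their logarithms may have a continuous distribution. Secondly, when the bundles are oblique, the two sides of a gap are shifted against each other, and the parallel volume is not determined by the parallel volumes of the two factors. We show that the smoothness of $f$ forces many gaps to have almost the same length (Lemmas \ref{lem:holder} and \ref{lem:gaps}). When these gaps close, they create a large second difference of the parallel area. By a concavity property, no other part of the set can cancel it (Lemma \ref{lem:neck}). The limiting gap geometry that we use goes back to Sullivan \cite{Sul} and to Bedford and Fisher \cite{BF}, and the concavity to Kneser \cite{Kne} and Stach\'o \cite{Sta}.

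Our probabilistic input is the following case of Kombrink's extension \cite[Theorem 3.1]{Kom} of Lalley's renewal theorem \cite{Lal}. For an admissible word $w=w_0\cdots w_n$ write $\phi_w:=\phi_{w_0w_1}\circ\dots\circ\phi_{w_{n-1}w_n}$ and $A_w:=\phi_wA_{w_n}$.

\begin{theorem}[Lalley, Kombrink]\label{thm:renewal}
Let $(\phi_{ij})$ be a system as in \textup{(S2)} and \textup{(S3)}, with primitive matrix and dimension $\ds$. For a cylinder $I$, a point $x\in A_j$ and $F\in\mathcal C_c(\R)$ put
\[
Z(t):=e^{-\ds t}\sum_wF\bigl(t+\ln|\phi_w'(x)|\bigr),
\]
where $w$ runs over the admissible words ending in $j$ with $\phi_w(x)\in I$. In the nonlattice case
\[
\lim_{t\to\infty}Z(t)=\mathcal H^{\ds}(I)\,h(x)\int_\R e^{-\ds T}F(T)\,\mathrm dT,
\]
where $h(x)>0$ does not depend on $I$ or $F$. In the lattice case $Z(t)$ differs by $o(1)$ from a bounded measurable periodic function.
\end{theorem}

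The hypothesis of Theorem \ref{thm:exist}(2) can be checked on two periodic orbits. For the H\'enon map $f_{a,b}(x,y)=(a-x^2-by,x)$, $b\ne0$, Devaney and Nitecki \cite{DN} showed that the nonwandering set $\Lambda_{a,b}$ is a horseshoe when $a>a_0(b):=(5+2\sqrt5)(1+|b|)^2/4$.

\begin{corollary}\label{cor:henon}
For every $b\neq0$ and all but countably many $a>a_0(b)$, the set $\Lambda_{a,b}$ has a local Minkowski content and is Minkowski measurable.
\end{corollary}

\begin{remark}
One case of the dichotomy is not settled here. If both directions are lattice, we prove nonexistence only for horseshoes whose bundles are orthogonal at some point. Our results also do not decide Lapidus' conjecture for general self-similar sets in the plane.
\end{remark}

\section{Proofs}

Lemmas \ref{lem:neck} and \ref{lem:reduce} are used for both theorems. Lemma \ref{lem:limit} then yields Theorem \ref{thm:exist}, and Lemmas \ref{lem:holder} to \ref{lem:pairs} prepare the proof of Theorem \ref{thm:nonexist}.

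\subsection*{Notation.}
We write $|X|$ for the diameter of $X$ and $\lambda^d$ for Lebesgue measure. The letters $c,C,K$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. Let $\mu$ and $\nu$ be the restrictions of $\mathcal H^{\ds}$ to the $A_i$ and of $\mathcal H^{\du}$ to the $B_i$. A \emph{gap} of a compact set $X\subset\R$ is a bounded component of $\R\setminus X$.

We use bounded distortion in the form $|\phi_w'(x)/\phi_w'(y)-1|\le C|x-y|^\alpha$, together with its usual consequences \cite[Chapter 4]{PT}. The children $A_{wj}$ of $A_w$ have diameters and mutual distances at least $c|A_w|$. For a cylinder $I$ and $\e\le|I|$,
\begin{equation}\label{eq:regular}
\mu(I)\asymp|I|^{\ds},\qquad\lambda^1(I_\e)\asymp\mu(I)\,\e^{1-\ds},
\end{equation}
and $I$ is a disjoint union of $\asymp\mu(I)\e^{-\ds}$ cylinders of diameter $\asymp\e$. The same holds for $B_i$ if $\du<1$, and \eqref{eq:regular} holds for $B_i$ in any case. In particular, $\Lambda$ is Ahlfors $\delta$-regular, and for small $\e$
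\begin{equation}\label{eq:size}
\vol\bigl(g_i(I\times J)_\e\bigr)\asymp\mu(I)\nu(J)\,\e^{2-\delta}.
\end{equation}

\subsection*{Flat rectangles.}
For a linear isomorphism $L$ from $\R^2$ onto a Euclidean plane and cylinders $I,J$, put $V_L(\e):=\lambda^2\bigl(L(I\times J)_\e\bigr)$. Composing with an isometry, we may write
\begin{equation}\label{eq:L}
L(a,b)=(l_1a,\ l_3a+l_2b),\qquad l_1,l_2>0 .
\end{equation}
The images of the two axes are orthogonal if and only if $l_3=0$.

\begin{lemma}[Closing of gaps]\label{lem:neck}
Let $X\subset\R^2$ be compact and nonempty, and put $W(u):=\lambda^2(X_{\sqrt u})$.
\begin{enumerate}
\item $W$ is concave on $(0,\infty)$. In particular, $\lambda^2(X_{k\e})\le k^2\lambda^2(X_\e)$ for $k\ge1$.
\item Let $\e>0$ and $0<\eta<1/10$. Suppose that $X$ misses finitely many disjoint strips $(x_k-h_k,x_k+h_k)\times\R$ with $\e\le h_k\le(1+\eta)\e$. Let $Y_k$ be the set of all $y$ for which $X$ has a point on each of the two lines bounding the $k$-th strip at a height within $\sqrt\eta\,\e$ of $y$. Then
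\[
2W(\e^2)-W\bigl((1-8\eta)\e^2\bigr)-W\bigl((1+8\eta)\e^2\bigr)\ge2\eta\e\sum_k\lambda^1(Y_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q:=\dist(\cdot,X)^2$ and
\[
\Phi(p):=\tfrac12\bigl(|p|^2-q(p)\bigr)=\max_{p'\in X}\bigl(\langle p,p'\rangle-\tfrac12|p'|^2\bigr).
\]
The function $\Phi$ is convex, so $m:=\Delta\Phi$ is a positive measure. We have $\Delta q=4-2m$, and $|\nabla q|^2=4q$ almost everywhere. Let $\chi\in\mathcal C_c^\infty((0,\infty))$. Testing the equation for $\Delta q$ against the compactly supported Lipschitz function $\chi(q)/q$ gives
\[
\int\chi'(q)\,\mathrm d\lambda^2=\int\frac{\chi(q)}{2q}\,\mathrm dm .
\]
The left side is $\int\chi'\,\mathrm dW$. Hence, in the sense of distributions,
\begin{equation}\label{eq:W}
-W''=(2u)^{-1}\,q_\star m\ge0 .
\end{equation}
Since $W\geq0$, this proves (1).

For (2) put $\rho:=\sqrt\eta\,\e$, fix $y\in Y_k$, write $h=h_k$, and consider the points $p=(x_k+t,y)$ with $|t|<h$. They satisfy
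\[
(h-|t|)^2\le q(p)\le(h-|t|)^2+\rho^2 .
\]
If $t>\rho^2/4h$, then $(h-t)^2+\rho^2<(h+t)^2$, so every point of $X$ nearest to $p$ lies to the right of the strip. If $t<-\rho^2/4h$, every nearest point lies to the left. Wherever it exists, $\partial_1\Phi$ is the first coordinate of a nearest point. Thus $\partial_1\Phi(\cdot,y)$ increases by at least $2h$ across the interval $|t|\le\rho^2/4h$. On this interval $|q-h^2|\le\rho^2$, and therefore $|q-\e^2|\le4\eta\e^2$. As $m\ge\partial_1^2\Phi$, integration over $y$ gives
\[
m\bigl(\{|q-\e^2|\le4\eta\e^2\}\bigr)\ge2\e\sum_k\lambda^1(Y_k).
\]
The second difference in (2) is the integral of $(8\eta\e^2-|u-\e^2|)_+$ against $-W''$. For $|u-\e^2|\le4\eta\e^2$ this kernel is at least $4\eta\e^2$, and $(2u)^{-1}\ge(4\e^2)^{-1}$. Now (2) follows from \eqref{eq:W}.
\end{proof}

\begin{lemma}[Reduction to flat rectangles]\label{lem:reduce}
\leavevmode
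\begin{enumerate}
\item The local Minkowski content of $\Lambda$ exists if and only if every subrectangle $R$ is Minkowski measurable, and then $\Mink(\Lambda,R)=\Mink(R)$. The same holds for the average contents.
\item Let $\tau>0$. If the cylinders $I\subset A_i$ and $J\subset B_i$ are small enough, depending only on $\tau$, and if $L=Dg_i(a,b)$ with $(a,b)\in I\times J$, then for all small $\e$
\[
(1+\tau)^{-1}V_L(\e)\le\vol\bigl(g_i(I\times J)_\e\bigr)\le(1+\tau)V_L(\e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a finite partition of $\Lambda$ into subrectangles, which may meet in their stable boundaries. For a horseshoe their $\e$-neighbourhoods are disjoint when $\e$ is small. For an attractor they overlap only within distance $C\e$ of the stable boundaries. These boundaries are Ahlfors $\ds$-regular, so the overlap has area $O(\e^{2-\ds})=o(\e^{2-\delta})$. In both cases
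\begin{equation}\label{eq:add}
\e^{\delta-2}\vol(\Lambda_\e\cap\cdot)-\sum_R\e^{\delta-2}\vol(R_\e\cap\cdot)\longrightarrow0
\end{equation}
in total variation.

Suppose that all subrectangles are Minkowski measurable. Applying \eqref{eq:add} to finer and finer partitions shows that the integral of each continuous function converges. So the local content exists.

Conversely, suppose that $\Mink(\Lambda,\cdot)$ exists. By Ahlfors regularity it is dominated by a multiple of $\mathcal H^\delta|_\Lambda$, so it vanishes on the stable boundaries. Weak convergence gives $\limsup\e^{\delta-2}\vol(R_\e)\le\Mink(\Lambda,R)$ for each member $R$ of the partition. The right sides add up to $\Mink(\Lambda)$, and by \eqref{eq:add} so do the quantities $\e^{\delta-2}\vol(R_\e)$ in the limit. Hence each of them converges to $\Mink(\Lambda,R)$. The same reasoning applies to Ces\`aro means. This proves (1).

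For (2), the map $g_i\circ L^{-1}$ is bi-Lipschitz with constant close to one near $L(I\times J)$. The resulting change of radius is absorbed by Lemma \ref{lem:neck}(1).
\end{proof}

\subsection*{Local functionals.}
Let $\loc$ be a real function of one or two nonempty compact subsets of $\R$. We call $\loc$ \emph{local} if
\begin{itemize}
\item it is continuous in the Hausdorff metric,
\item it is invariant under translation of each argument, and
\item there is an $r$ such that it is additive in each argument over unions of sets at distance greater than $r$.
\end{itemize}
By Lemma \ref{lem:neck}(1), the functional $(X,Y)\mapsto\lambda^2(L(X\times Y)_1)$ is local. So are $X\mapsto\lambda^1(X_1)$ and $X\mapsto\lambda^1(X_k\cap(X_k+1))$ for $k>0$.

\begin{lemma}\label{lem:limit}
Let $\du<1$, let $\loc$ be local, and let $I\subset A_i$ and $J\subset B_i$ be cylinders. Put
\[
Q(t,t'):=e^{-\ds t-\du t'}\loc(e^tI,e^{t'}J).
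\]
Then $Q(t,t)$ has a Ces\`aro limit as $t\to\infty$. If both directions are nonlattice, then $Q(t,t')\to\gamma\,\mu(I)\nu(J)$ as $t,t'\to\infty$, where $\gamma$ depends only on $\loc$ and $i$. The corresponding statements hold for a local functional of one variable and any fractal direction.
\end{lemma}

\begin{proof}
We may assume that all the $\phi_{ij}$ and $\psi_{ji}$ are increasing. To see this, replace each $A_j$ by the two sets $\pm A_j$ and compose the maps with reflections so that they become increasing. The irreducible components of the new system have period one or two. Hence the system of twofold compositions splits into primitive components, and we keep the one containing $A_i$. It has the same dimension. Its multipliers are absolute values of multipliers of the old system, and they include the squares of all of these. So it is lattice if and only if the old system is. Old cylinders are finite unions of new ones. We treat the $B_j$ in the same way.

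Fix a continuous function $\theta$ with $\theta=0$ on $(0,1]$ and $\theta=1$ on $[2,\infty)$. For a word $w$, define the formal linear combination of sets
\[
D_w(t):=\theta(e^t|A_w|)\,[e^tA_w]-\sum_j\theta(e^t|A_{wj}|)\,[e^tA_{wj}],
\]
and define $D'_{w'}(t')$ from the cylinders of $B$ in the same way. Extend $\loc$ bilinearly. For large $t$, the sum of the $D_w(t)$ over all extensions $w$ of the word of $I$ telescopes to $[e^tI]$. Hence
\begin{equation}\label{eq:tele}
\loc(e^tI,e^{t'}J)=\sum_{w,w'}\loc\bigl(D_w(t),D'_{w'}(t')\bigr).
\end{equation}
There is a $K$ such that a term vanishes unless $e^t|A_w|$ and $e^{t'}|B_{w'}|$ lie in $[1,K]$. Below this range all the weights vanish. Above it they all equal one and additivity applies. So there are $O(e^{\ds t+\du t'})$ nonzero terms.

Fix $n$. For each word $v$ of length $n$ choose $x_v\in A_v$, and choose $y_{v'}\in B_{v'}$ likewise. If $w$ ends in $v$, write $\phi_w=\phi_z\circ\phi_v$. On $\conv A_v$ the map $\phi_z$ agrees with its affine approximation at $x_v$ up to a relative error $O(|A_v|^\alpha)$. A local functional is uniformly continuous on bounded families of sets. So the corresponding term of \eqref{eq:tele} equals
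\[
F_{v,v'}\bigl(t+\ln\phi_z'(x_v),\ t'+\ln\psi_{z'}'(y_{v'})\bigr),
\qquad F_{v,v'}(T,T'):=\loc\bigl(D_v(T),D'_{v'}(T')\bigr),
\]
up to an error which tends to zero uniformly as $n\to\infty$. The number of pairs $(w,w')$ for which either expression is nonzero is still $O(e^{\ds t+\du t'})$, uniformly in $n$.

Each of the finitely many functions $F_{v,v'}$ lies in $\mathcal C_c(\R^2)$. It is therefore a uniform limit of finite sums of products $F(T)F'(T')$ supported in a fixed compact set. It follows that, for large $t$ and $t'$, the function $Q(t,t')$ can be approximated to any prescribed accuracy by a finite sum of products $Z(t)Z'(t')$ of functions as in Theorem \ref{thm:renewal}. The data $x_v,y_{v'},F,F'$ entering these sums do not depend on $I$ and $J$.

If both directions are nonlattice, each such sum converges to $\mu(I)\nu(J)$ times a constant independent of $I$ and $J$. Hence so does $Q$. In general, $Z(t)Z'(t)$ differs by $o(1)$ from a product of two bounded periodic functions. Such a product has a Ces\`aro limit, as one sees by approximating both factors in $L^2$ by trigonometric polynomials. Hence $Q(t,t)$ has one too. For functionals of one variable, omit the second variable throughout.
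\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $L$ have columns of lengths $\alpha_1,\alpha_2$ meeting at the angle $\vartheta$.

Suppose first that $\Lambda$ is a horseshoe. Let $L_\vartheta$ have unit columns meeting at the angle $\vartheta$, and put $\loc_\vartheta(X,Y):=\lambda^2(L_\vartheta(X\times Y)_1)$. Then
\[
V_L(\e)=\e^2\loc_\vartheta(\alpha_1I/\e,\ \alpha_2J/\e).
\]
Lemma \ref{lem:limit}, applied to the local functional $\loc_\vartheta(\alpha_1X,\alpha_2Y)$, shows that $\e^{\delta-2}V_L(\e)$ has a Ces\`aro limit. Now let both directions be nonlattice. By the lemma in one variable, $\Mink(A_i,\cdot)$ and $\Mink(B_i,\cdot)$ exist and are constant multiples of $\mu$ and $\nu$. The lemma for $\loc_\vartheta$ then gives
\begin{equation}\label{eq:flat}
\lim_{\e\to0}\e^{\delta-2}V_L(\e)=\kappa_i(\vartheta)\,\alpha_1^{\ds}\alpha_2^{\du}\,\Mink(I)\Mink(J)
\end{equation}
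for some function $\kappa_i$. This function is positive by \eqref{eq:regular} and continuous by Lemma \ref{lem:neck}(1).

If $\Lambda$ is an attractor, then $J$ is an interval. In the notation of \eqref{eq:L} we have $l_1=\alpha_1\sin\vartheta$ and $l_2=\alpha_2$, and
\[
V_L(\e)=l_2|J|\,\lambda^1\bigl((l_1I)_\e\bigr)+O(\e^{2-\ds}).
\]
By Lemma \ref{lem:limit} in one variable, $\e^{\delta-2}V_L(\e)$ again has a Ces\`aro limit. If the stable direction is nonlattice, then \eqref{eq:flat} holds with $\kappa_i(\vartheta)=(\sin\vartheta)^{\ds}$.

Now let $R$ be any subrectangle and let $\tau>0$. Split $R$ into subrectangles which are so small that Lemma \ref{lem:reduce}(2) applies to each. By \eqref{eq:add}, the upper and lower Ces\`aro limits of $\e^{\delta-2}\vol(R_\e)$ differ by a factor of at most $(1+\tau)^2$. So $\widetilde\Mink(R)$ exists, and (1) follows from Lemma \ref{lem:reduce}(1) and \eqref{eq:size}. If no fractal direction is lattice, the same argument with \eqref{eq:flat} shows that $\Mink(R)$ exists and is the limit of Riemann sums for the integral in (2). The subrectangles determine the measure, so the formula in (2) follows.

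It remains to compute $\kappa_i(\pi/2)$. If $Y\subset\R^d$ is Minkowski measurable of dimension $D$, then
\[
\int_{\R^d}e^{-T\dist(p,Y)^2}\,\mathrm dp\sim\Mink(Y)\,\Gamma\bigl(1+\tfrac{d-D}2\bigr)\,T^{-(d-D)/2}\qquad(T\to\infty).
\]
For an orthogonal product $I\times J$, the integral is the product of the integrals for $I$ and for $J$. Comparing constants gives the stated value.
\end{proof}

We turn to Theorem \ref{thm:nonexist}. Until the end of its proof, we assume that the stable direction is lattice, with constant $\mathfrak a$.

\subsection*{An invariant of gaps.}
We use two more standard facts \cite{PT,PRF}. The local stable manifolds are $\mathcal C^\infty$ curves, with uniform bounds on their derivatives of each order. Their tangent line field is Lipschitz, and hence so is $\xi^s$.

By Liv\v sic's theorem \cite{Liv} there is a continuous function $U\colon\Lambda\to\R/\mathfrak a\Z$ with $\xi^s\equiv U\circ f-U$. For $x,y\in\Lambda$ on the same local unstable manifold,
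\[
U(x)-U(y)\equiv\sum_{n\ge1}\bigl(\xi^s(f^{-n}x)-\xi^s(f^{-n}y)\bigr).
\]
So $U$ is Lipschitz along unstable manifolds.

For $x\in\Lambda$ and $y$ on the local stable manifold of $x$, put
\[
\sigma_x(y):=\lim_{n\to\infty}\ln\frac{\|Df^n|_{E^s_y}\|}{\|Df^n|_{E^s_x}\|}
=\sum_{n\ge0}\bigl(\xi^s(f^nx)-\xi^s(f^ny)\bigr).
\]
Along stable manifolds all derivatives of $f^n$ decay exponentially. Hence $\sigma_x$ is smooth in arc length, with bounds on its derivatives that are uniform in $x$. If $y$ also lies in $\Lambda$, then
\begin{equation}\label{eq:sigmaU}
\sigma_x(y)\equiv U(y)-U(x)\pmod{\mathfrak a}.
\end{equation}
Let $\ell(x,y)$ be the integral of $e^{\sigma_x}$, with respect to arc length, over the stable segment from $x$ to $y$. Then $\ell(fx,fy)=e^{-\xi^s(x)}\ell(x,y)$. Therefore
\[
\Theta(x,y):=\ln\ell(x,y)+U(x)\in\R/\mathfrak a\Z
\]
satisfies $\Theta(fx,fy)=\Theta(x,y)$.

\begin{lemma}\label{lem:holder}
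Let $(a_0,a_0')$ be a gap of $A_j$. Then the function
\[
\Theta_0(b):=\Theta\bigl(g_j(a_0,b),g_j(a_0',b)\bigr),\qquad b\in B_j,
\]
is H\"older continuous with every exponent less than one.
\end{lemma}

\begin{proof}
Let $b_1,b_2\in B_j$, with $d:=|b_1-b_2|$ small. Fix a small $\epsilon>0$ and put $k:=\lfloor\epsilon\ln(1/d)\rfloor$. For $m=1,2$ set
\[
x_m:=f^kg_j(a_0,b_m),\qquad y_m:=f^kg_j(a_0',b_m),
\]
so that $\Theta_0(b_m)=\Theta(x_m,y_m)$. Parametrise the local stable manifold of $x_m$ by arc length, as $\gamma_m(s)$, with $\gamma_m(0)=x_m$ and $\gamma_m(h_m)=y_m$, $h_m>0$. There are constants $C_0>1>\theta$ such that
\[
\dist(x_1,x_2)\le d_k:=CC_0^kd,\qquad cC_0^{-k}\le h_1\le C\theta^k .
\]
For small $\epsilon$ we have $d_k\ll h_1$.

The stable line field is Lipschitz, so $\gamma_1(s)$ and $\gamma_2(s)$ are at distance $O(d_k)$. If $\gamma_1(s)\in\Lambda$, then by transversality its local unstable manifold meets $\gamma_2$ in a point $\gamma_2(s^*)\in\Lambda$ with $s^*=s+O(d_k)$. In particular $h_2=h_1+O(d_k)$.

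Write $\sigma_m(s):=\sigma_{x_m}(\gamma_m(s))$. By \eqref{eq:sigmaU} and the Lipschitz property of $U$,
\begin{equation}\label{eq:oncantor}
\sigma_1(s)-\sigma_2(s)=O(d_k)\qquad\text{if }|s|\le h_1\text{ and }\gamma_1(s)\in\Lambda .
\end{equation}
This holds at first modulo $\mathfrak a$, and then in $\R$ because both terms are $O(h_1)$.

Fix $r\in\mathbb N$. By bounded distortion, the set $\{s:\gamma_1(s)\in\Lambda\}$ contains a point with $ch\le|s|\le h$ for every small $h$. So it contains $r$ points of $[-h_1,h_1]$ at mutual distances at least $c_rh_1$. Apply Lagrange interpolation at these points to $\sigma_1-\sigma_2$, whose $r$-th derivative is bounded. Together with \eqref{eq:oncantor} this gives
\[
|\sigma_1-\sigma_2|\le C_r(d_k+h_1^r)\qquad\text{on all of }[-h_1,h_1].
\]
Since $\ell(x_m,y_m)=\int_0^{h_m}e^{\sigma_m}$ and $U(x_1)-U(x_2)=O(d_k)$, we obtain
\[
|\Theta_0(b_1)-\Theta_0(b_2)|\le C_r\bigl(d_k/h_1+h_1^r\bigr)
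\le C_r'\bigl(d^{\,1-2\epsilon\ln C_0}+d^{\,\epsilon r\ln(1/\theta)}\bigr).
\]
Choose $\epsilon$ small and then $r$ large.
\end{proof}

\subsection*{The exponent $\beta$.}
For a periodic point $p\in\Lambda$ let $\chi^s(p)$ and $\chi^u(p)$ be the sums of $\xi^s$ and $\xi^u$ over a period. We claim that $p$ can be chosen so that
\begin{equation}\label{eq:beta}
\beta:=\ds\,\frac{\chi^s(p)}{\chi^u(p)}\le\du,
\end{equation}
with strict inequality if the unstable direction is nonlattice.

Suppose that strict inequality holds for no $p$. Periodic measures are dense among the invariant ones, so $\ds\int\xi^s\,\mathrm dm\ge\du\int\xi^u\,\mathrm dm$ for every invariant $m$. For the equilibrium state $m$ of $-\ds\xi^s$, with entropy $h(m)$, this gives
\[
h(m)=\ds\int\xi^s\,\mathrm dm\ge\du\int\xi^u\,\mathrm dm\ge h(m).
\]
Thus $m$ is also the equilibrium state of $-\du\xi^u$. Both pressures vanish, so the two potentials have the same periodic sums \cite[Theorem 1.28 and Proposition 4.5]{Bow}. Then equality holds in \eqref{eq:beta} for all $p$, and the unstable direction is lattice. This proves the claim.

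Fix such a $p$ and a cycle of the Markov partition coding it. We take $\chi^s$ and $\chi^u$ to be the sums over the length of this cycle, which does not change $\beta$.

\begin{lemma}[Gaps of almost equal length]\label{lem:gaps}
For each $\beta'>\beta$ there is a $c>0$ with the following property. Let $0<\eta<1$, and let $I$ be a cylinder of $A_i$ which is small enough, depending on $\eta$. Then there are arbitrarily small $l>0$ such that $I$ has at least $c\,\mu(I)\,l^{-\ds}\eta^{\beta'}$ gaps with lengths in $[l,(1+\eta)l]$.
\end{lemma}

\begin{proof}
Let the cycle start at the letter $j$, and write $p=g_j(a_p,b_p)$. Fix a gap $(a_0,a_0')$ of $A_j$, and fix $a_*\in I$ and $b_*\in B_i$. For a word $w$ from $i$ to $j$ with $A_w\subset I$, let $G_w$ be the gap of $I$ with endpoints $\phi_wa_0$ and $\phi_wa_0'$. By bounded distortion, $|G_w|\asymp|A_w|$.

By (S2), the points $g_i(\phi_wa_0,b_*)$ and $g_i(\phi_wa_0',b_*)$ are forward iterates of $g_j(a_0,b_w)$ and $g_j(a_0',b_w)$. Here $b_w$ is the image of $b_*$ under the composition of the maps $\psi$ along the reversed word. Since $\Theta$ is invariant,
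\begin{equation}\label{eq:gaplength}
\ln|G_w|\equiv\Theta_0(b_w)-U\bigl(g_i(a_*,b_*)\bigr)-\ln|\partial_1g_i(a_*,b_*)|+o(1)\pmod{\mathfrak a},
\end{equation}
where $o(1)$ tends to zero with $|I|$, uniformly in $w$. Take $I$ so small that this term is at most $\eta/8$ in absolute value.

If $w$ ends with $n$ copies of the reversed cycle, then $|b_w-b_p|\le Ce^{-n\chi^u}$. Choose $\omega\in(\beta/\beta',1)$. By Lemma \ref{lem:holder},
\[
|\Theta_0(b_w)-\Theta_0(b_p)|\le Ce^{-\omega n\chi^u}.
\]
Let $n$ be the least positive integer for which the right side is at most $\eta/8$. Then
\[
e^{-n\ds\chi^s}=e^{-n\beta\chi^u}\ge c\,\eta^{\beta/\omega}\ge c\,\eta^{\beta'} .
\]
By \eqref{eq:gaplength}, for all such $w$ the numbers $\ln|G_w|$ lie within $\eta/4$ of one coset of $\mathfrak a\Z$.

Let $l_0$ be small. Split $I$ into $\asymp\mu(I)(l_0e^{n\chi^s})^{-\ds}$ disjoint cylinders of diameter $\asymp l_0e^{n\chi^s}$. Extend the word of each by a bounded number of letters so that it ends in $j$, and then by $n$ copies of the reversed cycle. This produces at least $c\,\mu(I)\,l_0^{-\ds}\eta^{\beta'}$ distinct gaps $G_w$, all with $|G_w|\asymp l_0$. The implied constants do not depend on $n$, $\eta$ or $I$. So only a bounded number of points of the coset occur, and a fixed proportion of these gaps belong to the same point. Their lengths differ by factors of at most $e^{\eta/2}\le1+\eta$.
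\end{proof}

The last lemma measures how often the two sides of a gap face each other when they are shifted. For a cylinder $J$ of $B_i$ put
\[
C_J(s,\rho):=\lambda^1\bigl(J_\rho\cap(J_\rho+s)\bigr).
\]

\begin{lemma}\label{lem:pairs}
Suppose that $\du=1$ or that the unstable direction is nonlattice. There is a $c>0$ such that, for each cylinder $J$ and each $k\in(0,1)$,
\[
C_J(s,k|s|)\ge c\,\nu(J)\,|s|^{1-\du}k^{2-2\du}\qquad\text{for all sufficiently small }s\ne0 .
\]
\end{lemma}

\begin{proof}
If $\du=1$, then $J$ is an interval and the claim is clear. Let $\du<1$. By symmetry we may take $s>0$. Lemma \ref{lem:limit}, applied to $X\mapsto\lambda^1(X_k\cap(X_k+1))$, gives a number $\gamma(k)$ with
\[
\lim_{s\to0}s^{\du-1}C_J(s,ks)=\gamma(k)\,\nu(J).
\]
It remains to show that $\gamma(k)\ge c\,k^{2-2\du}$.

For small $s$, split $J$ into $\asymp\nu(J)s^{-\du}$ cylinders whose diameters are comparable to a large constant times $s$. In each of them choose two subcylinders $J'$ and $J''$. If the constant is large enough, we can arrange that all the chosen subcylinders have diameter at least $s$ and mutual distances at least $3s$, and that $J'-J''\subset[3s,(K-2)s]$ for a constant $K$.

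The sets $J'_{ks}\times J''_{ks}$ are then disjoint. By \eqref{eq:regular}, each has area at least $c\,s^2k^{2-2\du}$. They consist of pairs $(y,y')$ of points of $J_{ks}$ with $s\le y-y'\le Ks$. By Fubini's theorem,
\[
\int_s^{Ks}C_J(t,kt)\,\mathrm dt\ge\int_s^{Ks}C_J(t,ks)\,\mathrm dt\ge c\,\nu(J)\,s^{2-\du}k^{2-2\du}.
\]
Dividing by $s^{2-\du}$ and letting $s\to0$ gives the bound on $\gamma(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
Write $z=g_i(a_*,b_*)$, and put $L:=Dg_i(a_*,b_*)$ in the form \eqref{eq:L}. Define
\[
\zeta:=1-\du\ \text{ in case (a)},\qquad\zeta:=\tfrac12(1-\du)\ \text{ in case (b)}.
\]
In case (a) we have $\beta<\du$. In case (b) we have $\beta\le\du<1$. In both cases we can therefore fix $\beta'>\beta$ with
\begin{equation}\label{eq:exponent}
\beta'+\zeta<1 .
\end{equation}

Let $\eta>0$ be small. Let $I\ni a_*$ and $J\ni b_*$ be cylinders so small that Lemma \ref{lem:gaps} applies, and that Lemma \ref{lem:reduce}(2) applies with $\tau=\eta^2$. Put $W(u):=V_L(\sqrt u)$ and
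\[
\Delta(\e):=2W(\e^2)-W\bigl((1-8\eta)\e^2\bigr)-W\bigl((1+8\eta)\e^2\bigr).
\]
In the rest of the proof the constants may depend on $L$ and $\beta'$, but not on $\eta$, $I$ or $J$.

Suppose that $R:=g_i(I\times J)$ is Minkowski measurable. Then for small $u$
\[
W(u)=\bigl(1+O(\eta^2)\bigr)\Mink(R)\,u^{1-\delta/2},
\]
and $\Mink(R)\le C\mu(I)\nu(J)$ by \eqref{eq:size}. Hence, for all small $\e$,
\begin{equation}\label{eq:upper}
\Delta(\e)\le C\,\mu(I)\nu(J)\,\e^{2-\delta}\,\eta^2 .
\end{equation}

Now take a small $l$ as in Lemma \ref{lem:gaps}, and put $\e:=l_1l/2$ and $\rho:=\sqrt\eta\,\e$. Each gap $(a,a')$ provided by the lemma defines a vertical strip which misses $L(I\times J)$ and has half-width in $[\e,(1+\eta)\e]$. The two lines bounding this strip meet $L(I\times J)$ at the heights $l_2J+l_3a$ and $l_2J+l_3a'$. So the corresponding set $Y$ in Lemma \ref{lem:neck} satisfies
\[
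\lambda^1(Y)=l_2\,C_J\bigl(l_3(a'-a)/l_2,\ \rho/l_2\bigr).
\]
For small $\eta$ we have $|l_3|\,|a'-a-l|\le|l_3|\eta l\le\rho/2$. Therefore
\[
\lambda^1(Y)\ge l_2\,C_J\bigl(l_3l/l_2,\ \rho/2l_2\bigr).
\]
If $l_3=0$, the right side is at least $c\,\nu(J)\rho^{1-\du}$ by \eqref{eq:regular}. If $l_3\ne0$, we are in case (a), and Lemma \ref{lem:pairs} applies with $k=l_1\sqrt\eta/(4|l_3|)$. Either way, for small $l$,
\[
\lambda^1(Y)\ge c\,\nu(J)\,\e^{1-\du}\eta^{\zeta}.
\]
There are at least $c\,\mu(I)\,\e^{-\ds}\eta^{\beta'}$ such strips. By Lemma \ref{lem:neck}(2),
\[
\Delta(\e)\ge c\,\mu(I)\nu(J)\,\e^{2-\delta}\,\eta^{1+\beta'+\zeta}
\]
for arbitrarily small values of $\e$. By \eqref{eq:exponent} this contradicts \eqref{eq:upper}, provided that $\eta$ was chosen small enough.

Thus $R$ is not Minkowski measurable. By Lemma \ref{lem:reduce}(1), the local Minkowski content of $\Lambda$ does not exist.
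\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:henon}]
Fix $b\ne0$. The fixed points $(x,x)$ of $f_{a,b}$ satisfy $x^2=a-(1+b)x$. Take the one with $x>0$. The orbit $\{(x_1,x_2),(x_2,x_1)\}$ of period two satisfies $x_1x_2=(1+b)^2-a$. At these orbits $Df_{a,b}^2$ has determinant $b^2$, and its traces are
\[
4x^2-2b\qquad\text{and}\qquad4(1+b)^2-4a-2b .
\]
Let $m_1(a)$ and $m_2(a)$ be the absolute values of the corresponding unstable eigenvalues. They are real analytic on $(a_0(b),\infty)$, and both are asymptotic to $4a$ as $a\to\infty$. So the analytic functions
\[
\frac{\ln m_1}{\ln m_2}\qquad\text{and}\qquad\frac{\ln(b^2/m_1)}{\ln(b^2/m_2)}
\]
tend to one. If either were constant, then $m_1\equiv m_2$, and the two traces would have the same absolute value. For large $a$ this means $(1+b)x=(1+b)^2-b$. That is impossible for $b\neq-1$ because $x\to\infty$, and it is false for $b=-1$.

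Both functions are therefore nonconstant, and so both are irrational outside a countable set of $a$. For these $a$ both directions are nonlattice, and Theorem \ref{thm:exist}(2) applies.
\end{proof}

\end{document}
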